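# Unsatisfied edges in the planar Edwards–Anderson spin glass never percolate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berger and Tessler proved that, in translation-invariant states of the Gaussian Edwards–Anderson model on the square lattice at sufficiently low temperature, the unsatisfied dual edges do not percolate. We remove both the low-temperature and the invariance assumptions. For almost every choice of couplings, there is no percolation at any temperature, in any Gibbs state or ground state. At every finite temperature, including zero, the cluster size has an exponential tail, uniformly over all states. At positive temperature this holds for every symmetric coupling law. At zero temperature it holds for every atomless symmetric law and for the ±J model.

## 1. Introduction

### The model

We place the spins $\sigma_f\in\{\pm1\}$ on the faces of $\mathbb Z^2$, so that the "dual edges" of [BT17] are the edges of $\mathbb Z^2$. If the edge $e$ separates the faces $f$ and $g$, write $\sigma_e=\sigma_f\sigma_g$. The formal Hamiltonian is
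$$H(\sigma)=-\sum_e J_e\sigma_e ,$$
where the couplings $J_e$ are i.i.d. with a symmetric law. Probability and expectation over the couplings are denoted by $\mathbb P$ and $\mathbb E$.

An edge is *unsatisfied* if $J_e\sigma_e<0$. Let $\mathcal C_v$ be the set of vertices joined to $v$ by a path of unsatisfied edges.

For $0\le\beta<\infty$, let $\mathcal G_\beta(J)$ be the set of all Gibbs (DLR) measures with couplings $J$ at inverse temperature $\beta$. A *ground state* is a spin configuration whose energy cannot be lowered by flipping finitely many spins. Let $\mathcal G_\infty(J)$ be the set of all probability measures carried by ground states. It includes the point masses.

### Previous results

Berger and Tessler [BT10] proved that, for Gaussian couplings, all unsatisfied clusters are finite under any translation-invariant joint law of couplings and ground states. They later extended this to low positive temperatures.

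> **Theorem [BT17].** Let the couplings be standard Gaussian. There is $\beta^*<\infty$ such that for every $\beta\in(\beta^*,\infty]$ the following holds. Under any translation-invariant joint law of $(J,\sigma)$ whose conditional law given $J$ lies in $\mathcal G_\beta(J)$, all clusters $\mathcal C_v$ are almost surely finite.

To my knowledge this is the strongest previous result on the question. It gives no bound on cluster sizes. The same paper notes that $\beta=0$ corresponds to critical Bernoulli percolation, and asks whether there is a critical temperature for percolation of unsatisfied edges. Work on Fortuin–Kasteleyn percolation in spin glasses, such as [DG99, GNS26], concerns a different object, namely a random subset of the satisfied bonds of the spin lattice.

### The new result

Let $\mathcal B=(0,\infty]$ if the law of $J_e$ has no atoms, or if $|J_e|$ is constant (the ±J model). For any other symmetric law let $\mathcal B=(0,\infty)$. No moment assumption is made.

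**Theorem 1.** *Let the couplings be i.i.d. and symmetric.*

*(a) For every compact $I\subset\mathcal B$ there are $c,C>0$ such that for all $v$ and $n$,*
$$\mathbb E\Big[\sup_{\beta\in I}\ \sup_{\nu\in\mathcal G_\beta(J)}\nu\big(|\mathcal C_v|\ge n\big)\Big]\le Ce^{-cn}. \tag{1}$$

*(b) For almost every $J$, simultaneously for all $\beta\in\mathcal B\cup\{0\}$ and all $\nu\in\mathcal G_\beta(J)$, every unsatisfied cluster is $\nu$-almost surely finite.*

The expectation in (1) may be read as an outer expectation, since the proof bounds the supremum by a measurable function.

For Gaussian couplings one may take $I=[\beta_0,\infty]$ with any $\beta_0>0$, and (b) covers all $\beta\in[0,\infty]$. Theorem 1 improves on [BT17] in four ways.

1. It holds at every temperature. The percolation transition asked about in [BT17] therefore does not occur on the square lattice.
2. It holds for every state. The state need not be invariant and may depend arbitrarily on the couplings. This is new even at zero temperature.
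3. It gives exponential decay of the cluster volume. The restriction $\beta>0$ in (a) cannot be dropped (Section 6).
4. It covers non-Gaussian laws, including all ground states of the ±J model.

### Method and credits

A standard coarse-graining argument (Section 3) reduces the theorem to showing that a large annulus is unlikely to be crossed, even under the worst boundary condition for the given couplings.

At positive temperature (Section 4), we first average over the signs of the couplings and obtain domination by subcritical percolation. This does not itself bound the crossing probability under the worst boundary condition, because a box of side $N$ has $e^{O(N)}$ boundary conditions. It does show that the crossing clusters have total size $O(N)$. Clusters this thin can be cut at bounded cost at linearly many radii, which forces the crossing probability to be $O(1/N)$.

At zero temperature (Section 5), unsatisfied paths are geodesics for the weights $|J_e|$, and we find patterns of frustration that obstruct them.

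The description of planar spin glasses by strings joining frustrated plaquettes is classical [T77, BMRU80]. The sign averaging in Lemma 4 is in the spirit of Nishimori's gauge argument [N81] and of the Contucci–Lebowitz inequality [CL07]. The use of local patterns along geodesics is inspired by van den Berg and Kesten [BK93].

Apart from Menger's theorem and elementary planar duality, the proof uses two known facts about Bernoulli bond percolation on $\mathbb Z^2$.

* **(P1)** At $p=1/2$ there is almost surely no infinite cluster [H60].
* **(P2)** For $p<1/2$, the number of vertices in the cluster of the origin has a finite exponential moment ([K80, AN84]; see [G99, Theorems 6.75 and 11.11]).

## 2. Preliminaries

Write $|v|$ for the sup norm, $B_n=\{v\in\mathbb Z^2:|v|\le n\}$ and $\Sigma_n=\{v:|v|=n\}$. For a vertex set $V$, let $E(V)$ be the set of edges with both endpoints in $V$.

For an edge set $\eta$, let $\partial\eta$ be its set of vertices of odd degree. Then $\partial(\eta\triangle\eta')=\partial\eta\triangle\partial\eta'$, and $|\partial\eta|$ is even when $\eta$ is finite. We will use the following fact several times.

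**(J)** *If $U$ is a set of vertices of even size in a finite connected graph, then $U=\partial\xi$ for some set $\xi$ of edges of that graph.*

To see this, pair the vertices of $U$, join each pair by a path, and add the paths modulo 2.

### 2.1 Frustration and boundary conditions

We assume $\mathbb P(J_e\neq0)>0$, since otherwise no edge is unsatisfied. Write $J_e=s_ew_e$, where $w_e=|J_e|$ and the $s_e$ are i.i.d. fair signs independent of $w$. Put $w(\eta)=\sum_{e\in\eta}w_e$.

Call $e$ *open* if $s_e\sigma_e=-1$, and let $\omega$ be the set of open edges. Every unsatisfied edge is open, so it suffices to bound open clusters.

The set of *frustrated* vertices is
$$T=\Big\{v:\prod_{e\ni v}s_e=-1\Big\}.$$
Since $\prod_{e\ni v}\sigma_e=1$, we have $\partial\omega=T$ for every spin configuration.

For a nonempty finite set $U$, the product $\prod_{v\in U}\prod_{e\ni v}s_e$ equals the product of the signs on the edge boundary of $U$, so it has mean zero. Hence *the events $\{v\in T\}$ are independent, have probability $1/2$, and are independent of $w$.*

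Fix $N\geq 1$ and put $\Lambda=B_{3N}$. For $\beta<\infty$ and $S\subset\Lambda$ of even size, define a probability measure on subsets $\eta\subset E(\Lambda)$ by
$$\mu^S_\beta(\eta)=\frac{\mathbf 1\{\partial\eta=S\}\,e^{-2\beta w(\eta)}}{Z(S)} .$$
Here $Z(S)$ is the normalising constant, which is positive by (J). Call $S$ *admissible* if it has even size and $S\cap B_{3N-1}=T\cap B_{3N-1}$. Call $\eta\subset E(\Lambda)$ *minimal* if $w(\eta)\le w(\eta')$ for every $\eta'\subset E(\Lambda)$ with $\partial\eta'=\partial\eta$.

Flipping a set of faces inside $\Lambda$ changes $\omega$ by a set $\xi\subset E(\Lambda)$ with $\partial\xi=\emptyset$. Each such $\xi$ arises from exactly one set of faces. Moreover $-J_e\sigma_e=-w_e+2w_e\mathbf 1\{e\in\omega\}$. This has two consequences.

* Under any $\nu\in\mathcal G_\beta(J)$ with $\beta<\infty$, conditionally on the spins outside $\Lambda$, the set $\omega\cap E(\Lambda)$ has law $\mu_\beta^S$ for some admissible $S$.
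* In any ground state, $\eta=\omega\cap E(\Lambda)$ is minimal and $\partial\eta$ is admissible.

Let $A_N$ be the event that an open path in $B_{2N}$ joins $B_N$ to $\Sigma_{2N}$. Define
$$Y_N(\beta)=\max_{S\text{ admissible}}\mu^S_\beta(A_N)\qquad(\beta<\infty),$$
$$Y_N(\infty)=\mathbf 1\{\text{there is a minimal }\eta\in A_N\text{ with }\partial\eta\text{ admissible}\}.$$
These variables depend only on the restriction of $(w,T)$ to $\Lambda$. The main estimate is the following.

**Proposition 2.** *For every $\beta\in\mathcal B$, $\ \mathbb E\,Y_N(\beta)\to0$ as $N\to\infty$.*

### 2.2 Blocks and lattice animals

An *animal* is a finite connected subset of $\mathbb Z^2$. By traversing a spanning tree, an animal of size $m$ can be written as the range of a walk of $2(m-1)$ steps started at any of its points. Hence at most $16^m$ animals of size $m$ contain a given point.

The *$L$-blocks* are the sets $Q_z=(Lz+[-L/2,L/2)^2)\cap\mathbb Z^2$, indexed by $z\in\mathbb Z^2$. The indices of the blocks met by a connected set form a connected set. Any $L$ consecutive vertices of a walk meet at most four blocks. Therefore
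$$\text{an animal of size at most }n\text{ meets at most }4\lceil 2n/L\rceil\text{ of the }L\text{-blocks.} \tag{2}$$

**Lemma 3.** *Let $0<\delta\le1$ and $q(\delta)=64^{-81/\delta}$. Suppose each $z\in\mathbb Z^2$ is "bad" with probability at most $q(\delta)$, and that these events are independent within each coset of $9\mathbb Z^2$. Then the probability that some animal of size $m$ containing a given point has at least $\delta m$ bad points is at most $2^{-m}$.*

*Proof.* Such an animal contains a set of at least $\delta m/81$ bad points lying in one coset. A union bound over the animal and this subset gives $16^m2^mq(\delta)^{\delta m/81}=2^{-m}$. ∎

## 3. Proof of Theorem 1 from Proposition 2

**Part (a).** We may take $v=0$. Fix $\beta_1\in\mathcal B$, and choose $N$ with $\mathbb EY_N(\beta_1)<32^{-81}$.

The function $\beta\mapsto Y_N(\beta)$ is continuous on $(0,\infty)$. Also $\limsup_{\beta\to\infty}Y_N(\beta)\le Y_N(\infty)$, because each $\mu^S_\beta$ concentrates on minimal configurations as $\beta\to\infty$. By bounded convergence, $\beta_1$ has a neighbourhood $U$ in $\mathcal B$ such that
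$$\bar Y:=\sup_{\beta\in U}Y_N(\beta)\quad\text{satisfies}\quad \mathbb E\bar Y\le32^{-81}.$$
Let $A^z$ and $\bar Y^z$ be the translates of $A_N$ and $\bar Y$ by $Nz$.

Suppose that $|\mathcal C_0|\ge n>|B_{2N}|$. Then $\mathcal C_0$ is contained in no translate of $B_{2N}$, so $A^z$ occurs for every $N$-block $Q_z$ that it meets. Consequently there is an animal $\Gamma\ni0$ of size $m=\lceil n/N^2\rceil$ such that $A^z$ occurs for all $z\in\Gamma$.

For each animal $\Gamma$ of size $m$, fix a subset $\Gamma'$ of size at least $m/81$ lying in one coset of $9\mathbb Z^2$. The boxes $Nz+\Lambda$, $z\in\Gamma'$, are disjoint, and $A^z$ depends only on spins inside $Nz+\Lambda$. Conditioning on the exterior of each box in turn, Section 2.1 gives
$$\nu\Big(\bigcap_{z\in\Gamma'}A^z\Big)\le\prod_{z\in\Gamma'}\bar Y^z\qquad\text{for all }\beta\in U,\ \nu\in\mathcal G_\beta(J).$$
For $\beta=\infty$ this holds because $\mathbf 1_{A^z}\le\bar Y^z$ in every ground state.

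The factors on the right are independent, and they do not depend on $\beta$ or $\nu$. Summing over $\Gamma$,
$$\mathbb E\Big[\sup_{\beta\in U}\sup_{\nu\in\mathcal G_\beta(J)}\nu(|\mathcal C_0|\ge n)\Big]\le16^m\,(32^{-81})^{m/81}=2^{-m}\le2^{-n/N^2}.$$
Covering $I$ by finitely many such neighbourhoods proves (a).

**Part (b).** For $\beta\in\mathcal B$, let $n\to\infty$ in (1), for each vertex and each set in a countable family of compact sets exhausting $\mathcal B$.

At $\beta=0$ the unique Gibbs measure consists of i.i.d. fair spins. Under the joint law of signs and spins, $\omega$ is then Bernoulli percolation with $p=1/2$. Apply (P1) and Fubini's theorem. ∎

## 4. Proof of Proposition 2 at positive temperature

Fix $\beta\in(0,\infty)$. Write $\mu^S=\mu^S_\beta$ and $x_e=e^{-2\beta w_e}\in(0,1]$. Constants may depend on $\beta$ and on the coupling law, but not on $N$.

### 4.1 The averaged measure is subcritical

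Let $\pi_w$ be the uniform mixture of the measures $\mu^S$ over all $2^{|\Lambda|-1}$ subsets $S\subset\Lambda$ of even size:
$$\pi_w(\eta)=2^{1-|\Lambda|}\,\frac{\prod_{e\in\eta}x_e}{Z(\partial\eta)} .$$
Let $\pi=\mathbb E\,\pi_w$.

**Lemma 4.** *There is $p<1/2$, independent of $N$, such that the restriction of $\pi$ to $E(B_{2N})$ is stochastically dominated by Bernoulli percolation with parameter $p$.*

*Proof.* We use a standard criterion, proved by revealing edges one at a time. If the conditional probability that $e$ is open, given all other edges, never exceeds $p_e$, then the measure is dominated by the product measure with parameters $(p_e)$.

Let $e\in E(\Lambda)\setminus\eta$ and $S=\partial\eta$. Let $a$ be the sum of $\prod_{f\in\xi}x_f$ over all $\xi\subset E(\Lambda)\setminus\{e\}$ with $\partial\xi=S$. Let $b$ be the same sum with the constraint $\partial\xi=S\triangle\partial\{e\}$. Then $a>0$, and
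$$Z(S)=a+x_eb,\qquad Z(S\triangle\partial\{e\})=b+x_ea.$$
Hence
$$\frac{\pi_w(\eta\cup\{e\})}{\pi_w(\eta)}=\frac{x_e(a+x_eb)}{b+x_ea}=1-\frac{(1-x_e^2)\,b}{b+x_ea}\le1. \tag{3}$$
So the conditional probability that $e$ is open is at most $1/2$.

To make this strict, choose $\varepsilon>0$ with $\mathbb P(\varepsilon\le x_e\le1-\varepsilon)>0$. Call a face *regular* if all four of its edges satisfy $\varepsilon\le x_e\le1-\varepsilon$. This has some probability $\theta>0$.

Suppose $e$ borders a regular face inside $\Lambda$. Toggling the other three edges of that face is a bijection from the configurations counted by $a$ to those counted by $b$. It shows that $b\ge\varepsilon^3a$. The ratio (3) is then at most $1-\varepsilon^4/2$. So the conditional probability that $e$ is open is at most some $p_0\in(0,1/2)$ depending only on $\varepsilon$.

Colour the faces like a chessboard. Each edge borders exactly one black face, and for $e\in E(B_{2N})$ this face lies inside $\Lambda$. On $E(B_{2N})$, the measure $\pi_w$ is therefore dominated by independent percolation with parameter $p_0$ on the edges of regular black faces and $1/2$ on all other edges.

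Now average this dominating measure over $w$. Different black faces are independent, and the four edges of a black face have law
$$(1-\theta)\,\mathrm{Ber}(1/2)^{\otimes4}+\theta\,\mathrm{Ber}(p_0)^{\otimes4}.$$
Under this law, the conditional probability that one edge is open given the other three is a convex combination of $1/2$ and $p_0$, with positive weight on $p_0$. There are finitely many such conditional probabilities. Their maximum $p$ is less than $1/2$, and a second application of the criterion finishes the proof. ∎

### 4.2 Crossing clusters are thin under every boundary condition

Let $\mathcal K(\eta)$ be the set of vertices joined to $\Sigma_N$ by open paths in $B_{2N}$, including $\Sigma_N$ itself. Since $\Sigma_N$ is connected, $\mathcal K$ is an animal containing $(N,0)$.

**Lemma 5.** *There is an integer $K\ge1$ such that for all $N$,*
$$\mathbb E\Big[\max_{S\text{ admissible}}\mu^S(|\mathcal K|>KN)\Big]\le e^{-N}.$$

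*Proof.* A given set $S$ of even size is admissible with probability $2^{-|B_{3N-1}|}$, independently of $w$. Also $|\Lambda|-|B_{3N-1}|=24N$. Bounding the maximum by a sum, we see that the left side is at most $2^{24N}\pi(|\mathcal K|>KN)$.

Take $p$ from Lemma 4. By (P2) there is $t>0$ such that $M:=E_p[e^{t|C|}]<\infty$, where $C$ is the Bernoulli cluster of the origin. In Bernoulli percolation, reveal the clusters of the $8N$ vertices of $\Sigma_N$ one after another. Given the earlier clusters, each new cluster is a percolation cluster in a subgraph of $\mathbb Z^2$. Hence $E_p[e^{t|\mathcal K|}]\le M^{8N}$.

Since $|\mathcal K|$ is increasing in $\eta$, Lemma 4 and Markov's inequality give the bound $2^{24N}M^{8N}e^{-tKN}$. Take $K$ large. ∎

Fix this $K$. Given an integer $L\geq1$ and $W>0$, call a vertex $v$ *good* if both of the following hold:

* for each of the four unit vectors $d$, the segment $\{v,v+d,\dots,v+(L-1)d\}$ meets $T$;
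* $w_e\le W$ for all $e\in E(v+B_L)$.

Otherwise call $v$ *bad*. Let $\mathcal E_N$ be the event that every animal of size at most $KN$ containing $(N,0)$ has bad vertices on at most $N/4$ of the sets $\Sigma_j$, $j\ge0$. This event depends only on $(w,T)$.

**Lemma 6.** *One can choose $L$ and $W$ so that $\mathbb P(\mathcal E_N)\to1$.*

*Proof.* Call $z$ bad if the $L$-block $Q_z$ contains a bad vertex. This depends only on $(w,T)$ in $Lz+B_{2L}$, and it has probability at most
$$4L^22^{-L}+|E(B_{2L})|\,\mathbb P(w_e>W).$$
Put $\delta=1/(48K)$. Choose $L$, and then $W$, so that this bound is at most $q(\delta)$.

Let $N\ge L$ and $m=4\lceil2KN/L\rceil\le12KN/L$. Consider an animal as in the definition of $\mathcal E_N$. By (2), the indices of the blocks it meets lie in an animal of size $m$ that contains the index of the block of $(N,0)$.

By Lemma 3, with probability at least $1-2^{-m}$, every such animal of indices has fewer than $\delta m\le N/(4L)$ bad points. Each block meets at most $L$ of the sets $\Sigma_j$, so in that case $\mathcal E_N$ holds. ∎

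Fix these $L$ and $W$, and assume from now on that $N>L$.

### 4.3 Cutting the cluster at a given radius

Let $N\le r<2N$. Call $v\in\Sigma_{r+1}$ an *exit at radius $r$* if it has a neighbour $u\in B_r$ such that the edge $uv$ is open and $u$ is joined to $B_N$ by an open path in $B_r$, possibly of length zero. A vertex outside $B_r$ has at most one neighbour in $B_r$, so $u$ is determined by $v$.

Let $X_r(\eta)$ be the set of exits at radius $r$. It depends only on the edges with at least one endpoint in $B_r$. Define
$$F_r=\{\eta:\ 1\le|X_r(\eta)|\le2K\text{ and all vertices of }X_r(\eta)\text{ are good}\},$$
$$R(\eta)=\max\{|v|:\ v\text{ is joined to }B_N\text{ by a path in }\eta\}.$$

**Lemma 7.** *Let $C_1=(2e^{2\beta W})^{14KL}$. For every $(w,T)$, every admissible $S$ and every $N\le r<2N$,*
$$\mu^S(F_r)\le C_1\,\mu^S(r<R\le r+L).$$

*Proof.* Let $\eta\in F_r$ with $\partial\eta=S$. We will modify $\eta$ so that each exit runs straight outward to a frustrated vertex and stops there.

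*Notation.* List the exits as $v_1,\dots,v_k$. Let $u_j\in B_r$ be the neighbour of $v_j$, and let $d_j=v_j-u_j$. Let $P_j$ be the straight path $v_j,v_j+d_j,\dots$ stopped at its first vertex in $T$. Since $v_j$ is good, $P_j$ has between $1$ and $L$ vertices. The paths $P_j$ lie on distinct outward normal rays of the square $B_r$, so they are disjoint.

Let $d_j^\perp$ be a unit vector perpendicular to $d_j$, and put
$$D_j=\{v_j+i\,d_j+h\,d_j^\perp:\ 0\le i\le L,\ |h|\le1\}.$$
This rectangle is disjoint from $B_r$ and is contained in $v_j+B_L\subset B_{3N-1}$. Every edge incident to $P_j$, other than $u_jv_j$, lies in $E(D_j)$.

The set $H_j=D_j\setminus(P_1\cup\dots\cup P_j)$ is connected. To check this, suppose by symmetry that $d_j=(1,0)$. Then $D_j$ consists of three rows, with first coordinate running from $r+1$ to $r+1+L$. A path $P_i$ with $d_i\ne d_j$ has first coordinate at most $r$, so it misses $D_j$. A path $P_i$ with $d_i=d_j$ either misses $D_j$ or occupies an initial segment of one row, and it does not reach the last column. Every vertex of $H_j$ can therefore move right within $H_j$ to the last column, which lies entirely in $H_j$.

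*Construction.* Say that $P_j$ is *sealed* if the open edges incident to it are exactly $u_jv_j$ and the edges of $P_j$. Starting from $\eta_0=\eta$, we construct $\eta_1,\dots,\eta_k$ such that
$$\partial\eta_j=S,\qquad \eta_j\triangle\eta_{j-1}\subset E(D_j),\qquad P_1,\dots,P_j\text{ are sealed in }\eta_j.$$

Given $\eta_{j-1}$, open the edges of $P_j$, keep $u_jv_j$ open, and close all other edges incident to $P_j$. Call the result $\tilde\eta$. This changes no edge incident to an earlier $P_i$, because any edge between $P_i$ and $P_j$ was already closed.

In $\tilde\eta$, the last vertex of $P_j$ has degree $1$ and its other vertices have degree $2$. The last vertex is the only vertex of $P_j$ in $T$, and $S$ agrees with $T$ on $P_j$. So these parities are the ones required by $S$. It follows that
$$\partial\tilde\eta\triangle S=\partial(\tilde\eta\triangle\eta_{j-1})$$
is a subset of $H_j$ of even size. By (J), it equals $\partial\xi$ for some $\xi\subset E(H_j)$. Then $\eta_j=\tilde\eta\triangle\xi$ has the three required properties.

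Make all choices by a fixed rule, and put $\Phi(\eta)=\eta_k$.

*Counting.* The map $\Phi$ changes no edge with an endpoint in $B_r$. In particular $X_r(\Phi(\eta))=X_r(\eta)$. In $\Phi(\eta)$, an open path from $B_N$ can first leave $B_r$ only through an exit, and it then enters a sealed path $P_j$, which is a dead end. Since $k\ge1$, we get $r<R(\Phi(\eta))\le r+L$.

The set $\bigcup_jE(D_j)$ has at most $2K(5L+2)\le14KL$ edges, each of weight at most $W$. Hence
$$\mu^S(\eta)\le (e^{2\beta W})^{14KL}\,\mu^S(\Phi(\eta)).$$
This edge set is determined by the exits, and therefore by $\Phi(\eta)$. So each configuration has at most $2^{14KL}$ preimages under $\Phi$. Summing over $\eta$ proves the lemma. ∎

### 4.4 Conclusion

Assume that $\mathcal E_N$ holds, and let $\eta\in A_N$ satisfy $|\mathcal K(\eta)|\le KN$. The $N$ sets $X_r(\eta)$, $N\le r<2N$, are nonempty disjoint subsets of $\mathcal K(\eta)$. At most $N/2$ of them have more than $2K$ elements. By $\mathcal E_N$, at most $N/4$ of them contain a bad vertex. Thus $\eta\in F_r$ for at least $N/4$ values of $r$.

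On $\mathcal E_N$, Lemma 7 therefore gives, for every admissible $S$,
$$\frac N4\,\mu^S\big(A_N\cap\{|\mathcal K|\le KN\}\big)\le\sum_r\mu^S(F_r)\le C_1\sum_r\mu^S(r<R\le r+L)\le C_1L.$$
Combining this with Lemmas 5 and 6,
$$\mathbb EY_N(\beta)\le\frac{4C_1L}{N}+e^{-N}+\mathbb P(\mathcal E_N^c)\longrightarrow0 .$$
This proves Proposition 2 for $\beta<\infty$. ∎

## 5. Proof of Proposition 2 at zero temperature

In both cases to be treated, all weights are almost surely positive.

*Every subset $\xi$ of a minimal configuration $\eta$ is minimal.* Indeed, suppose $\partial\xi'=\partial\xi$ and $w(\xi')<w(\xi)$. Then $(\eta\setminus\xi)\triangle\xi'$ has the same odd vertices as $\eta$ and smaller weight, a contradiction.

In particular, a minimal configuration is a forest. Each of its self-avoiding paths is a *geodesic*, meaning a path of least weight in $\Lambda$ between its endpoints.

### 5.1 Atomless laws

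The constants $L$ and $W$ are chosen afresh here. Call an edge *moderate* if $1/W\le w_e\le W$. Choose $W$ so that an edge fails to be moderate with probability at most $2^{-8}$.

Identify each edge of the dual lattice with the edge it crosses. Call $z\in\mathbb Z^2$ *tame* if the following holds: in every self-avoiding path of $\mathbb Z^2$ or of its dual that has at least $L$ edges, all in $E(Lz+B_{3L})$, at least half of the edges are moderate.

Tameness depends only on the weights in $Lz+B_{3L}$. By a union bound, it fails with probability at most
$$O(L^2)\sum_{n\ge L}4^n\,2^n\,(2^{-8})^{n/2}=O(L^22^{-L}).$$
Fix a multiple $L$ of $4$ such that this probability is at most $q(1/2)$ and $L>896W^2$.

**Lemma 8.** *Let $z$ be tame, with $D:=Lz+B_{3L}\subset B_{3N-1}$. Let $\gamma$ be a self-avoiding path in $\Lambda$ that meets the $L$-block $Q_z$ and has both endpoints outside $D$. Suppose that*
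$$T\cap D=\{\text{vertices of }\gamma\}\cap D. \tag{4}$$
*Then $\gamma$ is not contained in any minimal $\eta$ with $\partial\eta$ admissible.*

*Proof.* Translate coordinates so that $D=B_{3L}$.

*A light barrier.* Consider the rectangle $[-3L,3L]\times[2L,3L]$, which has at most $28L^2$ edges. Any edge set separating its left side from its right side contains a self-avoiding dual path from top to bottom. Such a path has at least $L$ edges, and hence at least $L/2$ moderate edges.

By Menger's theorem, the rectangle has $L/2$ edge-disjoint left–right crossings made of moderate edges. One of them has at most $56L$ edges.

Choose such a long-way crossing in each of the four rotated copies of the rectangle, and let $G$ be their union. By planarity, $G$ is connected and meets every path from $B_L$ to $\Sigma_{3L}$. Moreover $G$ is disjoint from $B_{2L-1}$, and
$$w(G)\le224LW.$$

*Many arms.* Suppose that $\gamma\subset\eta$, with $\eta$ minimal and $\partial\eta$ admissible. The path $\gamma$ meets $B_{L/2}$ and leaves $D$. So it has $k=L/2$ distinct vertices $v_1,\dots,v_k$ in $B_L$, none of which is an endpoint. Note that $k$ is even.

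By (4), each $v_i$ has odd degree in $\eta$, so it is incident to an edge of $\eta\setminus\gamma$. Follow this edge, and continue in $\eta$ without backtracking. Since $\eta$ is a forest, the resulting path is self-avoiding and never returns to $\gamma$. By (4), every vertex of $D$ off $\gamma$ has even degree, so the path can be continued as long as it is in $D$.

The path therefore reaches $G$. Stop it at its first vertex $u_i$ in $G$, and call it $\alpha_i$. The paths $\alpha_i$ are vertex-disjoint, again because $\eta$ is a forest. Each lies in $D$ and has at least $L$ edges, so $w(\alpha_i)\ge L/(2W)$ by tameness.

*Contradiction.* By (J), there is $\gamma'\subset\gamma$ with $\partial\gamma'=\{v_1,\dots,v_k\}$. The set $\xi=\gamma'\cup\alpha_1\cup\dots\cup\alpha_k$ is a subset of $\eta$, so it is minimal. It satisfies $\partial\xi=\{u_1,\dots,u_k\}$. By (J) again, some set of edges of $G$ has the same odd vertices. Hence
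$$\frac{L^2}{4W}\le w(\xi)\le w(G)\le224LW,$$
which contradicts $L>896W^2$. ∎

Let $N>4L$ and $m=\lfloor N/L\rfloor$. Since the weights have no atoms, the geodesic between any two vertices of $\Lambda$ is almost surely unique.

Let $\mathcal P$ be the set of geodesics that start in $B_N$, end in $\Sigma_{2N}$ and stay in $B_{2N}$. It depends only on $w$, and $|\mathcal P|\le|B_{2N}|^2$. If $Y_N(\infty)=1$, then some $\gamma\in\mathcal P$ is contained in a minimal $\eta$ with $\partial\eta$ admissible.

Every $\gamma\in\mathcal P$ meets at least $m$ of the $L$-blocks. Their indices include an animal of size $m$ containing the index of its starting block. By Lemma 3, outside an event of probability at most $|B_N|2^{-m}$, every $\gamma\in\mathcal P$ meets at least $m/2$ blocks with tame index.

Condition on weights with this property, and fix $\gamma\in\mathcal P$. Among these tame indices $z$, discard those for which $Lz+B_{3L}$ contains an endpoint of $\gamma$. There are at most $98$ of them. At least $(m/2-98)/81$ of the remaining indices lie in one coset of $9\mathbb Z^2$. Their boxes $Lz+B_{3L}$ are disjoint and are contained in $B_{2N+4L}\subset B_{3N-1}$.

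Since $T$ is independent of $w$, condition (4) holds in each of these boxes independently, with probability $\kappa=2^{-|B_{3L}|}$. By Lemma 8, a single occurrence rules out $\gamma$. Therefore
$$\mathbb EY_N(\infty)\le|B_N|\,2^{-m}+|B_{2N}|^2\,(1-\kappa)^{(m/2-98)/81}\longrightarrow0 .$$

### 5.2 The ±J model

Here all weights are equal. Geodesics are no longer unique, but they are *monotone*: none contains two steps in opposite directions.

Let $\eta$ be minimal with $\partial\eta$ admissible, and let $\gamma\subset\eta$ be a self-avoiding path in $B_{2N}$. We claim that at most four interior vertices of $\gamma$ lie in $T$.

Each such vertex $v$ has odd degree, so $\eta\setminus\gamma$ contains an edge from $v$ to some neighbour $v+d$. This neighbour is not on $\gamma$, since $\eta$ is a forest. Suppose two such vertices $v\ne v'$ had the same direction $d$. Then
$$v+d,\ v,\ \dots,\ v',\ v'+d,$$
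where the middle part follows $\gamma$, would be a self-avoiding path in $\eta$ containing both steps $-d$ and $d$. This is impossible, and the claim follows.

A crossing path has at least $N-1$ interior vertices. So if $Y_N(\infty)=1$, there is a monotone path in $B_{2N}$ with at least $(N-5)/5$ vertices, none of them in $T$. For $N\geq 20$, it contains a subpath of $2n$ steps, where $n=\lfloor N/10\rfloor-1$.

Consider paths with north and east steps from a fixed vertex. Ignoring the starting vertex, the probabilities that the displacements $(2,0)$, $(1,1)$ and $(0,2)$ can be made while avoiding $T$ are $1/4$, $3/8$ and $1/4$. These sum to $7/8$. Successive double steps involve disjoint sets of vertices. A union bound over the positions at even times shows that a path of $2n$ steps avoiding $T$ exists with probability at most $(7/8)^n$.

Summing over the starting vertex and the four quadrants,
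$$\mathbb EY_N(\infty)\le4\,|B_{2N}|\,(7/8)^{n}\longrightarrow0.$$
This completes the proof of Proposition 2, and hence of Theorem 1. ∎

## 6. Limits of the result

**Infinite temperature.** Suppose $\mathbb P(J_e=0)=0$. At $\beta=0$, the disorder-averaged law of the unsatisfied edges is critical Bernoulli percolation. By self-duality, the rectangle $[0,n]\times[0,n-1]$ is crossed from left to right with probability $1/2$. A union bound over its left side shows that $|\mathcal C_0|\ge n$ has probability at least $1/(2n)$. So (1) fails at $\beta=0$. For Gaussian and ±J couplings, (1) thus holds at exactly the values $\beta\in(0,\infty]$.

**Higher dimensions.** For spins on $\mathbb Z^d$ with $d\ge3$, represent each unsatisfied bond by its closed $(d-1)$-dimensional dual cell. Suppose the coupling law is symmetric with no atom at zero. Then almost surely, for every spin configuration, the union of these cells has an unbounded component. This follows from [HKK23, Theorem 1.1], which states that under the Haar measure on the group of even subgraphs of $\mathbb Z^3$, the origin lies in an infinite cluster with positive probability.

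Indeed, in $d=3$, map the coupling signs to the set of dual edges passing through frustrated plaquettes. This map is a continuous homomorphism into the group of even subgraphs of the dual lattice. It is onto, because every mod 2 cellular 2-cocycle of $\mathbb R^3$ is a coboundary. The frustrated dual edges therefore have the Haar law, and by ergodicity they almost surely contain an infinite cluster.

Each frustrated plaquette has an unsatisfied bond, whose dual cell contains the dual edge through that plaquette. This proves the claim for $d=3$. For $d>3$, restrict to a three-dimensional coordinate slice.

**The remaining case.** On the square lattice, the only case not covered by Theorem 1 is $\beta=\infty$ for symmetric laws that have atoms and are not of ±J type.
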